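\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\Hh{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[A short proof of the convergent local limit theorem]
{A short proof of the local limit theorem for convergent random walks
on relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dussaule, Peign\'e and Tapie showed that a convergent random walk on a
relatively hyperbolic group with virtually abelian parabolic subgroups
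satisfies $p_n(x,y)\sim C_{x,y}R^{-n}n^{-d/2}$, where $d$ is the rank of
spectral degeneracy. We give a short proof, which also identifies the constant.
It combines the weak Ancona inequalities with a lemma on geodesic polygons and
a scalar Fourier computation. Automata, thermodynamic formalism and Martin
boundaries are not needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General setting}
Let $\mu$ be a finitely supported symmetric probability measure on a group
$\Gamma$. Suppose that it is \emph{admissible}, meaning that its support
generates $\Gamma$. The associated random walk has transition probabilities
$p_n(x,y)=\mu^{*n}(x^{-1}y)$, and it is \emph{aperiodic} if $p_n(e,e)>0$ for
all large $n$. We write $R_\mu$ for the radius of convergence of the Green
function
$$G(x,y|r)=\sum_{n\geq0}p_n(x,y)r^n.$$
A \emph{local limit theorem} is an asymptotic equivalent for
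$R_\mu^np_n(x,y)$.

For aperiodic walks, this equivalent is a multiple of $n^{-d/2}$ on a virtually
abelian group of rank $d$, see \cite{Woess}, and a multiple of $n^{-3/2}$ on a
non-elementary hyperbolic group \cite{GL,Gouezel}. Both behaviours occur on
free products of abelian groups \cite{Cartwright,CG}. We are concerned with the
larger class of groups which are hyperbolic relative to virtually abelian
subgroups. There, the exponent depends on the weight that the walk gives to the
parabolic subgroups.

\subsection{Main result}
The measure $\mu$ is \emph{spectrally degenerate} along a parabolic subgroup
$\Hh$ if the first return kernel to $\Hh$ associated with $R_\mu\mu$ has
spectral radius $1$, see Section~\ref{ssec:return}. If this happens for no
$\Hh$, the exponent is $3/2$ by a theorem of Dussaule \cite{D2}. We deal with
the opposite regime.

\begin{definition}
The measure $\mu$ is \emph{convergent} if $\sum_n np_n(e,e)R_\mu^n<\infty$. Its
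\emph{rank of spectral degeneracy} is then the least rank of a parabolic
subgroup along which it is spectrally degenerate.
\end{definition}

Such a subgroup exists by \cite[Proposition~5.8]{D1}; we recover this fact in
Remark~\ref{rem:existence}. Our purpose is to give a new proof of the main
theorem of Dussaule, Peign\'e and Tapie \cite{DPT}.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finitely generated group, hyperbolic relative to virtually
abelian subgroups. Consider a probability measure $\mu$ on $\Gamma$ which is
finitely supported, admissible, symmetric and convergent, with rank of spectral
degeneracy $d$. There are constants $C_{x,y}>0$, for $x,y\in\Gamma$, with the
following properties.
\begin{itemize}
\item If the walk is aperiodic, then $p_n(x,y)\sim C_{x,y}R_\mu^{-n}n^{-d/2}$.
\item Otherwise, $p_n(x,y)\sim 2C_{x,y}R_\mu^{-n}n^{-d/2}$ along the integers
$n$ which have the parity of the distance from $x$ to $y$ in the Cayley graph
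defined by the support of $\mu$.
\end{itemize}
\end{theorem}

The constant $C_{x,y}=C(x^{-1}y)$ is given by formula \eqref{eq:constant}
below.

\subsection{Relation to earlier work}
As in \cite{DPT}, we compare a high derivative of the Green function with its
analogues along parabolic subgroups, and finish with the Tauberian argument of
Gou\"ezel and Lalley \cite{GL}. Viewing derivatives as sums over tuples of
points, and bounding these sums by Ancona inequalities, is a method of
\cite{GL,Gouezel,D1}. The simplification lies in the two main steps.

\emph{The parabolic step.} In \cite{DPT}, one studies matrix-valued return
kernels to large neighbourhoods of $\Hh$. One needs exponential moments for
these kernels and their derivatives, a local limit theorem which is uniform in
$r$, and the stability of the Martin boundary. We use instead the return kernel
to a free abelian subgroup $A$ of finite index in $\Hh$, which is scalar.
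Convergence provides a positive harmonic function which is square summable
modulo $A$. It yields a second moment, and this is enough.

\emph{The global step.} In \cite{DPT}, the comparison goes through an automaton
coding relative geodesics, a transfer operator, and the continuity of Martin
kernels. We observe that a geodesic polygon either is pinched at some point, or
has a unique central parabolic coset. Pinched polygons contribute a term of
lower order. The others are sorted by their central coset, and the dominated
convergence theorem concludes. This dichotomy is akin to the description of fat
polygons by Dru\c{t}u and Sapir \cite{DS}.

No statement of \cite{DPT} is used. Besides classical theorems of Kesten and
Karamata, we rely on standard facts about relative geodesics
(Proposition~\ref{prop:geometry}) and on the weak Ancona inequalities of
Dussaule and Gekhtman (Proposition~\ref{prop:Ancona}), which are also a
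starting point of \cite{DPT}.

\subsection{Organization of the paper}
Section~\ref{sec:basics} states the results that we quote. The parabolic step
occupies Section~\ref{sec:parabolic} and the global step occupies
Section~\ref{sec:full}. Theorem~\ref{thm:main} is deduced in
Section~\ref{sec:LLT}.

\section{Random walks on relatively hyperbolic groups}\label{sec:basics}

\noindent{\bf Standing assumptions.}
The pair $(\Gamma,\mu)$ is as in Theorem~\ref{thm:main}, and $\Omega_0$ is a
finite set of representatives of the conjugacy classes of maximal parabolic
subgroups. Following \cite{DPT}, we take $\Gamma$ non-elementary, so that
$R_\mu>1$. (In the elementary case, $\Gamma$ is virtually abelian and the
theorem is classical.)

\subsection{Relative geodesics and projections}
Fix a finite symmetric generating set of $\Gamma$ and let $\dist$ be its word
metric. All distances below are measured with $\dist$. A \emph{parabolic coset}
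is a set $g\Hh$ with $g\in\Gamma$ and $\Hh\in\Omega_0$. The \emph{relative
graph} is obtained from the Cayley graph by joining any two points of a
parabolic coset by an edge. Its geodesics, seen as sequences of vertices, are
the \emph{relative geodesics}. They have at most two vertices in each parabolic
coset.

For each parabolic coset $Y$, let $\pi_Y:\Gamma\to Y$ be a closest point
projection. We arrange that $\pi_{gY}(gx)=g\pi_Y(x)$ for all $g$, by choosing
$\pi_\Hh$ at one point of each orbit $\Hh x$ and translating.

\begin{proposition}\label{prop:geometry}
There is $L\geq1$ such that the following holds for all $x,y\in\Gamma$ and all
parabolic cosets $Y\neq Z$.
\begin{enumerate}[(a)]
\item In a triangle of relative geodesics, every vertex of one side is within
$L$ of a vertex of another side.
\item $\dist(\pi_Yx,\pi_Yy)\leq \dist(x,y)+L$ and $\diam\pi_Y(Z)\leq L$.
\item If $\dist(\pi_Yx,\pi_Yy)\geq L$, every relative geodesic from $x$ to $y$
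has two consecutive vertices in $Y$.
\item If $u,v\in Y$ are consecutive vertices, in this order, of a relative
geodesic from $x$ to $y$, then $\dist(u,\pi_Yx)\leq L$ and
$\dist(v,\pi_Yy)\leq L$.
\end{enumerate}
\end{proposition}

Item (a) is \cite[Theorem~3.26]{Osin}. The other items are in \cite{Sisto}: see
Lemma~2.3 and Theorem~2.14 for (b), Lemma~1.15 for (c) and Lemma~1.13 for (d).

\subsection{The Green function and its powers}
Set $Q(x,y)=R_\mu\,\mu(x^{-1}y)$. This kernel defines a self-adjoint operator
of norm $1$ on $\ell^2(\Gamma)$. Throughout,
$$t_0=1/R_\mu,\qquad t\in[t_0,1],\qquad s=1-t.$$
The \emph{$t$-weight} of a path $(z_0,\dots,z_n)$ is
$t^n\prod_iQ(z_{i-1},z_i)$. The total $t$-weight of the paths from $x$ to $y$
is $G_t(x,y)=G(x,y|tR_\mu)$. This kernel is symmetric and invariant under left
translations. In place of its derivatives, we use its matrix powers
\begin{equation}\label{eq:powers}
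G_t^k(x,y)=\sum_{n\geq0}\binom{n+k-1}{k-1}t^nQ^n(x,y),
\qquad I_k(t)=G_t^k(e,e).
\end{equation}
Thus $1\leq I_k\leq I_{k+1}$, and convergence of $\mu$ means that
\begin{equation}\label{eq:convergent}
I_2(1)=\sum_{x\in\Gamma}G_1(e,x)^2<\infty.
\end{equation}

\medskip\noindent{\bf Notation.}
We write $f\lesssim g$ for $f\leq Cg$. The constants in $\lesssim$ and
$O(\cdot)$ never depend on $t$. They may depend on the group, the measure, the
exponent $k$ and, in Section~\ref{sec:full}, the fixed endpoint $y$. Any other
dependence is shown by a subscript.

\subsection{Harnack and Ancona inequalities}
Extending paths by a bounded number of steps gives the \emph{Harnack
inequality}: moving $x$ and $y$ by a bounded distance changes $G_t(x,y)$ by a
bounded factor, uniformly in $t\in[t_0,1]$. The next result is proved in
\cite[Section~3]{DG}; see \cite[Section~1.2]{D1} for this formulation.

\begin{proposition}[Weak Ancona inequalities]\label{prop:Ancona}
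For every $K\geq0$ there is $C_K$ such that, whenever $z$ is within $K$ of a
vertex of a relative geodesic from $x$ to $y$,
$$G_t(x,y)\leq C_K\,G_t(x,z)G_t(z,y)\quad\text{for all }t\in[t_0,1].$$
\end{proposition}

Apply this at the two vertices given by (c), then use (d) and the Harnack
inequality. We obtain
\begin{equation}\label{eq:three}
G_t(x,y)\lesssim G_t(x,\pi_Yx)\,G_t(\pi_Yx,\pi_Yy)\,G_t(\pi_Yy,y)
\quad\text{if }\dist(\pi_Yx,\pi_Yy)\geq L.
\end{equation}

\section{Asymptotics along a parabolic subgroup}\label{sec:parabolic}

In this section $\Hh\in\Omega_0$ is fixed and has rank $q$. Choose a subgroup
$A\simeq\Z^q$ of finite index in $\Hh$, and a set $T_0\ni e$ of representatives
of $A\backslash\Hh$. Put $T=\pi_\Hh^{-1}(T_0)$. Each element of $\Gamma$ is
uniquely a product $ha$ with $h\in A$ and $a\in T$, and $\pi_\Hh(ha)\in hT_0$
is at bounded distance from $h$. By \eqref{eq:three}, for $h,h'\in A$ and
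$a,b\in T$,
\begin{equation}\label{eq:domination}
G_t(ha,h'b)\lesssim G_1(e,a)\,G_t(h,h')\,G_1(e,b)
\quad\text{if }\dist(\pi_\Hh(ha),\pi_\Hh(h'b))\geq L.
\end{equation}

For $\mathbf a=(a_1,\dots,a_{k+1})\in\Gamma^{k+1}$, we want to estimate
\begin{equation}\label{eq:defJ}
J_k(\mathbf a;t)=\sum_{h_2,\dots,h_k\in A}\ \prod_{i=1}^k
G_t(h_ia_i,h_{i+1}a_{i+1}),\qquad\text{where }h_1=h_{k+1}=e.
\end{equation}
When all the $a_i$ equal $e$, we write $J_k(t)$. Clearly $J_k(t)\leq I_k(t)$.

\subsection{First return kernel and spectral degeneracy}\label{ssec:return}
Let $\Lambda$ be $\Hh$ or $A$. An \emph{excursion} from $\Lambda$ is a path of
positive length from $e$ to $\Lambda$ with no interior point in $\Lambda$. Let
$\nu_{\Lambda,t}(h)$ be the total $t$-weight of the excursions ending at $h$.
This is the \emph{first return kernel}. It is a symmetric measure on $\Lambda$,
and cutting paths at their visits to $\Lambda$ gives
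\begin{equation}\label{eq:renewal}
G_t(e,h)=\sum_{n\geq0}\nu_{\Lambda,t}^{*n}(h),\qquad h\in\Lambda.
\end{equation}
By Kesten's theorem \cite{Kesten}, the spectral radius
$\limsup_n\nu^{*n}(e)^{1/n}$ of a symmetric measure $\nu$ on an amenable group
equals its total mass (for infinite mass, truncate). Since $G_1(e,e)$ is
finite, $\nu_{\Lambda,1}$ has mass at most $1$. By \eqref{eq:renewal}, the mass
is $1$ exactly when $\sum_{h\in\Lambda}G_1(e,h)=\infty$. By the Harnack
inequality, this last condition is the same for $\Hh$ and for $A$. Writing
$\nu_t=\nu_{A,t}$, we conclude that
$$\mu\text{ is spectrally degenerate along }\Hh\iff\nu_1(A)=1
\iff\sum_{h\in A}G_1(e,h)=\infty.$$
In particular,
\begin{equation}\label{eq:nondegenerate}
J_k(1)<\infty\text{ for all $k$, if $\mu$ is not spectrally degenerate along }
\Hh.
\end{equation}

\emph{For the rest of this section, $\mu$ is spectrally degenerate along
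$\Hh$.} For $\theta\in[-\pi,\pi]^q$, let
$\hat\nu_t(\theta)=\sum_{h\in A}\nu_t(h)\cos(h\cdot\theta)$. Excursions have
positive length, so $\nu_t(A)\leq t$. Hence
\begin{equation}\label{eq:lower}
1-\hat\nu_t(\theta)\geq s+\sum_{h\in A}\nu_{t_0}(h)(1-\cos h\cdot\theta)
\gtrsim s+|\theta|^2.
\end{equation}
For the last inequality, note that the support of $\nu_{t_0}$ generates $A$ by
\eqref{eq:renewal}. The sum restricted to a finite generating subset vanishes
only at $\theta=0$, where its Hessian is positive definite.

\subsection{A square summable harmonic function}
For $x\in\Gamma$ and $h\in A$, let $F_t(x,h)$ be the total $t$-weight of the
paths from $x$ to $h$ which meet $A$ only at their last point. Paths of length
$0$ are allowed. Define
$$\varphi(x)=\sum_{h\in A}F_1(x,h),\qquad \kappa=\sum_{a\in T}\varphi(a)^2.$$
The function $\varphi$ is positive, invariant under left multiplication by $A$,
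and equal to $1$ on $A$.

\begin{lemma}\label{lem:phi}
We have $\kappa<\infty$ and $Q\varphi=\varphi$. Moreover, $\kappa$ is the mean
length of an excursion from $A$, for the probability measure given by the
$1$-weights.
\end{lemma}

\begin{proof}
For $a\in T$ and $h\in A$, we have $G_t(a,h)\lesssim G_1(e,a)G_t(e,h)$. This is
\eqref{eq:domination} when $h$ lies outside a fixed finite set, and the Harnack
inequality otherwise. Let $t<1$. Cutting paths at their first visit to $A$, we
get
$$\sum_{h\in A}F_t(a,h)\cdot\sum_{h\in A}G_t(e,h)=\sum_{h\in A}G_t(a,h)
\lesssim G_1(e,a)\sum_{h\in A}G_t(e,h).$$
The last sum is finite because $\nu_t(A)<1$. Dividing by it and letting
$t\to1$, we find $\varphi(a)\lesssim G_1(e,a)$. Thus $\kappa<\infty$ by
\eqref{eq:convergent}.

Decomposing paths according to their first step gives $Q\varphi=\varphi$
outside $A$, and $Q\varphi=\nu_1(A)=1=\varphi$ on $A$.

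The mean length is the total weight of the excursions $(z_0,\dots,z_n)$ with a
marked time $0\leq j<n$. The mark $j=0$ contributes $1=\varphi(e)^2$. By
symmetry, the marks for which $z_j=ha$, with $a\in T\setminus\{e\}$, contribute
$F_1(ha,e)\varphi(ha)=F_1(a,h^{-1})\varphi(a)$. Summing over $h$ gives
$\varphi(a)^2$.
\end{proof}

The last assertion is Kac's formula. The next lemma is a form of the Dirichlet
principle. It is written with the twisted operators that are customary for
abelian covers, see for instance \cite{KS}.

\begin{lemma}\label{lem:moment}
The probability measure $\nu_1$ has a finite second moment.
\end{lemma}

\begin{proof}
Consider the Hermitian matrix
$$Q_\theta(a,b)=\sum_{h\in A}Q(a,hb)\mathrm e^{ih\cdot\theta},\qquad a,b\in T.$$
We have $\sum_b|Q_\theta(a,b)|\varphi(b)\leq Q\varphi(a)=\varphi(a)$, so
$Q_\theta$ has norm at most $1$ on $\ell^2(T)$ by the Schur test. For $t<1$,
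the operator $M=1-tQ_\theta$ is therefore positive and invertible. By
$A$-invariance, $Q_\theta^n(e,e)=\sum_hQ^n(e,h)\mathrm e^{ih\cdot\theta}$, so
\eqref{eq:renewal} gives $M^{-1}(e,e)=(1-\hat\nu_t(\theta))^{-1}$. Since
$\varphi\in\ell^2(T)$, the Cauchy--Schwarz inequality yields
$$1=\langle\varphi,\delta_e\rangle^2\leq
\langle M\varphi,\varphi\rangle\langle M^{-1}\delta_e,\delta_e\rangle,$$
that is, $1-\hat\nu_t(\theta)\leq\langle M\varphi,\varphi\rangle$. Let $t\to1$
and use $Q\varphi=\varphi$ again:
$$1-\hat\nu_1(\theta)\leq\sum_{a,b\in T}\sum_{h\in A}
\varphi(a)Q(a,hb)\varphi(b)\,(1-\cos h\cdot\theta).$$
As $\mu$ is finitely supported, Proposition~\ref{prop:geometry}(b) shows that
$Q(a,hb)>0$ forces $h$ into a finite set independent of $a$ and $b$. Hence
$1-\hat\nu_1(\theta)\lesssim\kappa|\theta|^2$. By Fatou's lemma, for every
$\xi\in\R^q$,
\[
\frac12\sum_{h\in A}\nu_1(h)(h\cdot\xi)^2\leq
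\liminf_{\epsilon\to0}\frac{1-\hat\nu_1(\epsilon\xi)}{\epsilon^2}<\infty.
\qedhere
\]
\end{proof}

Let $\Sigma$ be the covariance matrix of $\nu_1$. It is positive definite,
since the support of $\nu_1$ generates $A$.

\subsection{Asymptotics of $J_k$}

\begin{proposition}\label{prop:parabolic}
We have $q\geq5$ and, for every $k\geq1$ and $t<1$,
\begin{equation}\label{eq:Jbound}
J_k(t)\lesssim\int_{[-\pi,\pi]^q}\frac{d\theta}{(s+|\theta|^2)^k}.
\end{equation}
If $k>q/2$, then for every $\mathbf a\in\Gamma^{k+1}$,
\begin{equation}\label{eq:Jlimit}
\lim_{t\to1}s^{k-q/2}J_k(\mathbf a;t)=
\frac{\prod_{i=1}^k\varphi(a_i)\varphi(a_{i+1})}{(2\pi)^q}
\int_{\R^q}\frac{d\xi}{(\kappa+\frac12\xi\cdot\Sigma\xi)^k}.
\end{equation}
\end{proposition}

\begin{proof}
For $t<1$ and $x,y\in\Gamma$, set
$$\hat G_t(x,y;\theta)=\sum_{h\in A}G_t(x,hy)\mathrm e^{ih\cdot\theta},\qquad
\hat F_t(x;\theta)=\sum_{h\in A}F_t(x,h)\mathrm e^{ih\cdot\theta}.$$
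The sum \eqref{eq:defJ} is the value at the origin of a convolution product on
$A$, so
\begin{equation}\label{eq:inversion}
J_k(\mathbf a;t)=\frac1{(2\pi)^q}\int_{[-\pi,\pi]^q}\prod_{i=1}^k
\hat G_t(a_i,a_{i+1};\theta)\,d\theta.
\end{equation}
Since $\hat G_t(e,e;\cdot)=(1-\hat\nu_t)^{-1}$, the bound \eqref{eq:Jbound}
follows from \eqref{eq:lower}. Also $J_2(t)\leq I_2(1)<\infty$, so
$(1-\hat\nu_1)^{-2}$ is integrable by Fatou's lemma. As
$1-\hat\nu_1(\theta)\lesssim|\theta|^2$, this forces $q\geq5$.

Cut a path from $x$ to $hy$ at its first and last visits to $A$, if there are
any, and reverse the last piece. This gives
\begin{equation}\label{eq:firstlast}
\hat G_t(x,y;\theta)=
\frac{\hat F_t(x;\theta)\overline{\hat F_t(y;\theta)}}{1-\hat\nu_t(\theta)}
+O_{x,y}(1).
\end{equation}
The error term comes from the paths from $x$ to $Ay$ which avoid $A$. To bound
their total weight, fix a path of $1$-weight $w>0$ which starts at $y$ and
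meets $A$ exactly at its last point. Appending the appropriate translate of
this path is an injection into the set of paths counted by $\varphi(x)$. The
total weight is thus at most $\varphi(x)/w$.

Now put $\theta=\sqrt s\,\xi$, with $\xi$ fixed, and let $t\to1$. By dominated
convergence, $\hat F_t(x;\theta)\to\varphi(x)$. Next, write
$$\frac{1-\hat\nu_t(\theta)}s=\frac{1-\hat\nu_1(\theta)}s+
\mathbb E\left[\frac{1-t^{\tau}}{1-t}\cos(X\cdot\theta)\right],$$
where $\tau$ and $X$ are the length and the endpoint of a random excursion
chosen according to the $1$-weights. The first term tends to
$\frac12\xi\cdot\Sigma\xi$ by Lemma~\ref{lem:moment}. In the second term, the
integrand is dominated by $\tau$, so the limit is $\mathbb E[\tau]=\kappa$ by
Lemma~\ref{lem:phi}. Together with \eqref{eq:firstlast} and \eqref{eq:lower},
this shows that
$$s\,\hat G_t(x,y;\sqrt s\,\xi)\longrightarrow
\frac{\varphi(x)\varphi(y)}{\kappa+\frac12\xi\cdot\Sigma\xi},\qquad
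s\,|\hat G_t(x,y;\sqrt s\,\xi)|\lesssim_{x,y}\frac1{1+|\xi|^2},$$
the bound being valid when $\sqrt s\,\xi\in[-\pi,\pi]^q$. Substitute
$\theta=\sqrt s\,\xi$ in \eqref{eq:inversion}. For $k>q/2$, dominated
convergence gives \eqref{eq:Jlimit}.
\end{proof}

\section{Asymptotics of the full Green function}\label{sec:full}

\subsection{A dichotomy for polygons}
Fix $k\geq3$ and set $K=6kL$. A \emph{polygon} is a tuple
$(x_1,\dots,x_k)\in\Gamma^k$, with indices taken modulo $k$. For each $i$ we
choose a relative geodesic $\sigma_i$ from $x_i$ to $x_{i+1}$, called a
\emph{side}. A side is \emph{near} $z\in\Gamma$ if one of its vertices is
within $K$ of $z$.

\begin{definition}
The polygon is \emph{pinched} if, for some $z\in\Gamma$, the set of indices of
the sides near $z$ is contained in no pair $\{i-1,i\}$. A parabolic coset $Y$
\emph{separates} the polygon if $\dist(\pi_Yx_i,\pi_Yx_j)\geq4L$ for all
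$i\neq j$.
\end{definition}

In particular, a polygon with three sides near the same point is pinched.

\begin{lemma}\label{lem:polygon}
A polygon is separated by at most one parabolic coset. If it is not pinched,
then it is separated by exactly one.
\end{lemma}

\begin{proof}
The letters (a)--(d) refer to Proposition~\ref{prop:geometry}.

\emph{Uniqueness.} Suppose that $Y\neq Z$ both separate the polygon, and pick
$o\in\pi_Y(Z)$. At most one of the points $\pi_Yx_i$ is at distance less than
$2L$ from $o$. Since $k\geq3$, there is an $i$ such that both $\pi_Yx_i$ and
$\pi_Yx_{i+1}$ are at distance at least $2L$ from $o$. By (c), the side
$\sigma_i$ has a vertex $w\in Z$. By (b), $\pi_Yw$ is at distance at least $L$
from $\pi_Yx_i$ and from $\pi_Yx_{i+1}$. Applying (c) to the parts of
$\sigma_i$ before and after $w$, we find three vertices of $\sigma_i$ in $Y$.
This is impossible.

\emph{Existence.} Assume that the polygon is not pinched. We first locate the
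coset. Cutting the polygon into triangles and using (a), we see that each
vertex of $\sigma_1$ is within $kL$ of another side. That side must be
$\sigma_0$ or $\sigma_2$. Let $u$ be the last vertex of $\sigma_1$ within $kL$
of $\sigma_0$. The only sides near $u$ are $\sigma_0$ and $\sigma_1$, so
$u\neq x_2$. The next vertex $v$ of $\sigma_1$ is within $kL$ of $\sigma_2$, so
the only sides near $v$ are $\sigma_1$ and $\sigma_2$. As $\sigma_2$ is not
near $u$, we have $\dist(u,v)>5kL$. Hence $u$ and $v$ lie in a common parabolic
coset $Y$. Put $y_i=\pi_Yx_i$. By (d),
$$\dist(u,y_1)\leq L,\qquad\dist(v,y_2)\leq L,\qquad\dist(y_1,y_2)>4kL.$$

Call $\sigma_i$ \emph{long} if $\dist(y_i,y_{i+1})\geq4L$. By (c) and (d), a
long side $\sigma_i$ passes within $L$ of $y_i$ and of $y_{i+1}$. We claim that
all sides are long. The side $\sigma_1$ is long, and by the triangle inequality
so is at least one other side. Let $\sigma_i$ be long and let $\sigma_j$ be the
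next long side in the cyclic order. Then $\dist(y_{i+1},y_j)\leq4(k-2)L$.
Consequently,
\begin{center}
$\sigma_i$ and $\sigma_j$ are both near every point within $L$ of $y_{i+1}$ or
of $y_j$.
\end{center}
If $i=1$, the point $v$ shows that $j=2$. If $j=1$, the point $u$ shows that
$i=0$. So there are at least three long sides. For an arbitrary long side
$\sigma_i$, the absence of pinching gives $j=i\pm1$, and $j=i-1$ would leave
only two long sides. Hence $j=i+1$, which proves the claim.

Finally, suppose that $\dist(y_i,y_j)<4L$ for some $i\neq j$. Then the sides of
indices $i-1,i,j-1,j$ are all near $y_i$. At least three of these indices are
distinct, a contradiction. Therefore $Y$ separates the polygon.
\end{proof}

\subsection{Reduction to parabolic subgroups}
From now on, the objects of Section~\ref{sec:parabolic} carry an index $\Hh$.
Fix $y\in\Gamma$. We complete each $\mathbf a=(a_1,\dots,a_k)\in T_\Hh^k$ by
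setting $a_{k+1}=a_1y$. Let $J^*_{\Hh,k}(\mathbf a;t)$ be the part of the sum
\eqref{eq:defJ} in which $\Hh$ separates $(h_1a_1,\dots,h_ka_k)$.

\begin{proposition}\label{prop:reduction}
For $k\geq3$ and $t<1$,
\begin{equation}\label{eq:reduction}
G_t^k(e,y)=\sum_{\Hh\in\Omega_0}\frac1{[\Hh:A_\Hh]}
\sum_{\mathbf a\in T_\Hh^k}J^*_{\Hh,k}(\mathbf a;t)+O\big(I_{k-1}(t)^k\big).
\end{equation}
Moreover,
\begin{align}
J^*_{\Hh,k}(\mathbf a;t)&\lesssim J_{\Hh,k}(t)\prod_{i=1}^kG_1(e,a_i)^2,
\label{eq:uniform}\\
J^*_{\Hh,k}(\mathbf a;t)&=J_{\Hh,k}(\mathbf a;t)
+O_{\mathbf a}\big(I_{k-1}(t)^2\big).\label{eq:fixed}
\end{align}
\end{proposition}

\begin{proof}
The quantity $G_t^k(e,y)$ is the sum, over the polygons with $x_1=e$, of
$$W_y(x_1,\dots,x_k)=G_t(x_1,x_2)\cdots G_t(x_{k-1},x_k)\,G_t(x_k,x_1y).$$
This weight is invariant under left translations, and $W_y\lesssim W_e$ by the
Harnack inequality.

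\emph{Pinched polygons.} Suppose that a polygon is pinched at $z$, and let $E$
be the set of indices of the sides near $z$. For each $i\in E$, use
Proposition~\ref{prop:Ancona} to replace the factor $G_t(x_i,x_{i+1})$ of $W_e$
by $G_t(x_i,z)G_t(z,x_{i+1})$. For a given $E$, we sum the resulting product
over all $(z,x_1,\dots,x_k)$ with $x_1=e$. By invariance, we may impose $z=e$
instead. Removing the sides indexed by $E$ splits the cycle $x_1,\dots,x_k$
into $|E|$ blocks. The sum factorizes, and a block of $\ell$ points contributes
$I_{\ell+1}(t)$. Since $E$ lies in no pair $\{i-1,i\}$, every block has
$\ell\leq k-2$. The pinched polygons therefore have total weight
$O(I_{k-1}(t)^k)$.

\emph{Separated polygons.} By Lemma~\ref{lem:polygon}, up to this error,
$G_t^k(e,y)$ is the sum over parabolic cosets $Y$ of the total weight of the
polygons with $x_1=e$ that $Y$ separates. As $a_1$ ranges over $T_\Hh$, the
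coset $Y=a_1^{-1}\Hh$ takes each value in $\Gamma/\Hh$ exactly $[\Hh:A_\Hh]$
times. Translate the polygon by $a_1$ and write $a_1x_i=h_ia_i$. This gives
\eqref{eq:reduction}.

For \eqref{eq:uniform}, use $W_y\lesssim W_e$ and apply \eqref{eq:domination}
to each factor of $W_e(h_1a_1,\dots,h_ka_k)$.

For \eqref{eq:fixed}, the Harnack inequality bounds each term of
\eqref{eq:defJ} by $O_{\mathbf a}(W_e(h_1,\dots,h_k))$. In a term which is
omitted from $J^*_{\Hh,k}$, there are $1\leq i<j\leq k$ such that $h_i^{-1}h_j$
lies in a fixed finite set. Normalize by $h_i=e$ instead of $h_1=e$, and
replace $h_j$ by $e$ at the cost of a bounded factor. The sum over the
remaining variables is $J_{\Hh,j-i}(t)J_{\Hh,k-j+i}(t)\leq I_{k-1}(t)^2$.
\end{proof}

\subsection{Asymptotics of $G_t^m$}
Let $\Omega_d$ be the set of those $\Hh\in\Omega_0$ of rank $d$ along which
$\mu$ is spectrally degenerate. Define
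\begin{equation}\label{eq:constant}
C(y)=\sum_{\Hh\in\Omega_d}
\frac{\kappa_\Hh^{d/2-1}}{[\Hh:A_\Hh]\,(2\pi)^{d/2}\sqrt{\det\Sigma_\Hh}}
\sum_{a\in T_\Hh}\varphi_\Hh(a)\varphi_\Hh(ay).
\end{equation}
Right multiplication by $y$ permutes $A_\Hh\backslash\Gamma$, so the inner sum
is at most $\kappa_\Hh$ by the Cauchy--Schwarz inequality. Thus
$0<C(y)<\infty$. We also set
$$m=\lfloor d/2\rfloor+1,\qquad\beta=m-\frac d2\in\Big\{\frac12,1\Big\},\qquad
B=\frac1{(m-1)!}\int_0^\infty u^{\beta-1}\mathrm e^{-u}\,du.$$
Since $d\geq5$ by Proposition~\ref{prop:parabolic}, we have $m\geq3$.

\begin{theorem}\label{thm:Green}
For every $y\in\Gamma$, we have $G_t^m(e,y)\sim B\,C(y)\,(1-t)^{-\beta}$ as
$t\nearrow1$.
\end{theorem}

\begin{proof}
Combining \eqref{eq:reduction}, \eqref{eq:uniform} and \eqref{eq:convergent},
we get
\begin{equation}\label{eq:induction}
I_k(t)\lesssim\sum_{\Hh\in\Omega_0}J_{\Hh,k}(t)+I_{k-1}(t)^k,\qquad k\geq3.
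\end{equation}
If $k\leq d/2$, then $J_{\Hh,k}(t)\lesssim\log(2/s)$ for every $\Hh$, by
\eqref{eq:nondegenerate} and \eqref{eq:Jbound}. As $I_2$ is bounded, induction
shows that $I_{m-1}(t)$ is at most a constant times a power of $\log(2/s)$. For
$k=m$, the error terms in \eqref{eq:reduction} and \eqref{eq:fixed} are thus
$o(s^{-\beta})$.

If $\Hh\notin\Omega_d$, then $s^\beta J_{\Hh,m}(t)\to0$. In the non-degenerate
case, this follows from \eqref{eq:nondegenerate}. In the degenerate case $\Hh$
has rank $q>d$, and we apply dominated convergence in \eqref{eq:Jbound}, using
$s^\beta(s+|\theta|^2)^{-m}\leq|\theta|^{-d}$. By \eqref{eq:uniform}, these
subgroups contribute $o(s^{-\beta})$ to \eqref{eq:reduction}.

Now let $\Hh\in\Omega_d$, and drop the index $\Hh$. By \eqref{eq:Jbound},
$s^\beta J_m(t)$ is bounded. By \eqref{eq:uniform} and \eqref{eq:convergent},
$s^\beta J_m^*(\mathbf a;t)$ is then dominated by a summable function of
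$\mathbf a\in T^m$. Its limit is given by \eqref{eq:fixed} and
\eqref{eq:Jlimit}. Therefore
$$\lim_{t\to1}s^\beta\sum_{\mathbf a\in T^m}J^*_m(\mathbf a;t)=
\frac{\kappa^{m-1}}{(2\pi)^d}\sum_{a\in T}\varphi(a)\varphi(ay)
\int_{\R^d}\frac{d\xi}{(\kappa+\frac12\xi\cdot\Sigma\xi)^m}.$$
The identity
$\lambda^{-m}=\frac1{(m-1)!}\int_0^\infty u^{m-1}\mathrm e^{-\lambda u}du$
turns the last integral into a Gaussian one. Its value is
$B(2\pi)^{d/2}\kappa^{-\beta}/\sqrt{\det\Sigma}$. Inserting this in
\eqref{eq:reduction} completes the proof.
\end{proof}

\begin{remark}\label{rem:existence}
Inequality \eqref{eq:induction} also explains why $d$ is well defined. If $\mu$
were spectrally degenerate along no parabolic subgroup, every $I_k(1)$ would be
finite, so $\|Q^n\delta_e\|^2=Q^{2n}(e,e)$ would decay faster than any power of
$n$. But $\Gamma$ has the rapid decay property \cite{Jolissaint,DSRD}, which
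gives $1=\|Q^n\|\lesssim n^c\|Q^n\delta_e\|$ for some $c$.
\end{remark}

\section{Proof of the local limit theorem}\label{sec:LLT}

Following \cite[Section~9]{GL}, we obtain monotonicity from the spectral
theorem. We use Karamata's theorem \cite[Corollary~1.7.3]{BGT} in the following
form: if $b_n\geq0$ and $c,\beta>0$, then
$$\sum_{n\geq0}b_nt^n\underset{t\nearrow1}{\sim}
\frac{c}{(1-t)^\beta}\int_0^\infty u^{\beta-1}\mathrm e^{-u}\,du
\quad\Longrightarrow\quad\sum_{j\leq n}b_j\sim\frac c\beta\,n^\beta.$$

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By invariance, we may take $x=e$. Write $Q=Q_+-Q_-$, where $Q_\pm$ are the
positive and negative parts of the self-adjoint operator $Q$. For $n\geq1$,
\begin{equation}\label{eq:split}
R_\mu^np_n(e,y)=Q_+^n(e,y)+(-1)^nQ_-^n(e,y).
\end{equation}

\emph{Step 1. The positive part.}
Let $\varrho$ be the spectral measure of $Q$ at the vector
$f=\delta_e+\delta_y$. It is a finite positive measure on $[-1,1]$. The
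sequence $w_n=\int_{(0,1]}\lambda^n\,d\varrho(\lambda)$ is non-increasing, and
$w_n=2Q_+^n(e,e)+2Q_+^n(e,y)$ for $n\geq1$. Since $(1-t\lambda)^{-m}\leq1$ for
$\lambda\leq0$, Theorem~\ref{thm:Green} gives
$$\sum_{n\geq0}\binom{n+m-1}{m-1}w_nt^n
=\int_{(0,1]}\frac{d\varrho(\lambda)}{(1-t\lambda)^m}
=\langle G_t^mf,f\rangle+O(1)\sim\frac{Bc}{(1-t)^\beta},$$
where $c=2C(e)+2C(y)$. By Karamata's theorem,
$\sum_{j\leq n}j^{m-1}w_j\sim cn^\beta/\beta$. Let $0<\epsilon<1$. We have
$w_j\leq w_n$ for $n<j\leq(1+\epsilon)n$, and $w_j\geq w_n$ for
$(1-\epsilon)n<j\leq n$. Summing over these two ranges and using
$m-\beta=d/2$, we find
$$\frac{cm}{\beta}\,\frac{(1+\epsilon)^\beta-1}{(1+\epsilon)^m-1}
\leq\liminf_n n^{d/2}w_n\leq\limsup_n n^{d/2}w_n\leq
\frac{cm}{\beta}\,\frac{1-(1-\epsilon)^\beta}{1-(1-\epsilon)^m}.$$
Letting $\epsilon\to0$ shows that $n^{d/2}w_n\to c$. Apply this first with
$y=e$, then with any $y$, and subtract:
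\begin{equation}\label{eq:positive}
n^{d/2}Q_+^n(e,y)\longrightarrow C(y).
\end{equation}

\emph{Step 2. The aperiodic case.}
Choose an odd $j$ such that $\alpha=Q^j(e,e)>0$. The matrix $Q^j-\alpha$ has
non-negative entries. Hence, for every unit vector $g\in\ell^2(\Gamma)$,
$$|\langle(Q^j-\alpha)g,g\rangle|\leq\langle(Q^j-\alpha)|g|,|g|\rangle
\leq1-\alpha.$$
The spectrum of $Q^j$ thus lies in $[2\alpha-1,1]$, so $\|Q_-\|<1$. The second
term in \eqref{eq:split} is exponentially small, and \eqref{eq:positive} gives
the result.

\emph{Step 3. The periodic case.}
Since $p_2(e,e)>0$, a walk which is not aperiodic never returns to $e$ at an
odd time. Let $|z|$ be the word length of $z$ with respect to the support of
$\mu$, and let $U$ be the operator of multiplication by $(-1)^{|z|}$. Then
$UQU=-Q$, whence $Q_-=UQ_+U$. Now \eqref{eq:split} reads
$$R_\mu^np_n(e,y)=\big(1+(-1)^{n+|y|}\big)Q_+^n(e,y),$$
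and \eqref{eq:positive} again gives the result.
\end{proof}

\begin{remark}
For even $d$, the power $G_t^m$ corresponds to one more derivative than is used
in \cite{DPT}, where the singularity is logarithmic. This matters in Step~1. A
logarithmic equivalent for partial sums does not determine an equivalent for
the terms, even if they decrease: consider $(2+\sin\log n)/n$. We can take the
extra derivative because Proposition~\ref{prop:reduction} does not require
$I_{k-1}(1)$ to be finite.
\end{remark}

\end{document}
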